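# Cubes and simplices in simple polytopes: the optimal order in Kalai's problem, with applications to face codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s(P)$ and $c(P)$ be the largest dimensions of a face of $P$ that is, respectively, a simplex and a combinatorial cube. We prove that every simple polytope satisfies $\dim P\le 730\,s(P)\,c(P)$, which is optimal up to the constant. Thus the dimension that forces an $\ell$-simplex or a $k$-cube in a simple polytope is $\Theta(\ell k)$. The best previous upper bounds were exponential in $k$ for $\ell\ge3$ and quadratic for $\ell=2$. We also show that the minimum distance formula proposed by Chen, Lü and Yu for codes of colorable polytopes is equivalent to the existence of cube faces, and we find all lengths of extremal doubly-even codes that their construction produces.

## 1. Introduction

### Background

Let $P$ be a simple $n$-polytope. Let $C_j(P)$ be the binary code spanned by the indicator vectors of the vertex sets of its $j$-dimensional faces. This is the code $\mathfrak B_{n-j}(P)$ of Chen, Lü and Yu [CLY]. Call $P$ *even* if its facets can be colored with $n$ colors so that facets of the same color are disjoint.

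For even $P$ and odd $n$, Chen, Lü and Yu showed that $C_{(n+1)/2}(P)$ is the self-dual code of an involution on a small cover over $P$. They asked for its minimum distance, and suggested that it is the least number of vertices of a generating face [CLY, Problem 1]. For Coxeter permutohedra this formula holds for every $j$, as conjectured by Coble and Barg [CB] and proved by Barg, Gashi and Xu [BGX].

We show that, for $j<n$, the formula holds for all even $n$-polytopes exactly when all of them have a $j$-cube as a face. The coding question is therefore a case of a Ramsey-type problem of Kalai.

Kalai [K] conjectured that every polytope of sufficiently large dimension has an $\ell$-simplex or a combinatorial $k$-cube as a face. Let $f_s(\ell,k)$ be the least dimension that forces this among simple polytopes. The best previously known results are the following.

* Kalai [K] proved $f_s(2,k)\le 2k^2$ in 1990, using theorems of Nikulin [N] and of Blind and Blind [BB].
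* De Loera, Fang, Guo, Lu and Zheng [DFGLZ] proved in 2026 that $f_s(\ell,k)$ is always finite. For $k\ge3$ they obtained $f_s(2,k)\le 2k^2-1$, and $f_s(\ell,k)\le\frac12k^2\ell\,2^k$ for $\ell\ge3$.
* The same authors proved $f_s(\ell,k)\ge\max\{4,2(\ell-1)\}(k-1)+1$ for $\ell,k\ge2$ [DFGLZ, Theorem B].

### Results

Throughout, "cube" means combinatorial cube. Our main theorem determines $f_s$ up to a constant factor, uniformly in both parameters.

**Theorem 1.** *Every simple $n$-polytope $P$ satisfies $n\le730\,s(P)\,c(P)$. Consequently, for all $\ell,k\ge2$,*
$$2(\ell-1)(k-1)+1\ \le\ f_s(\ell,k)\ \le\ 730(\ell-1)(k-1)+1 .$$

The lower bound is that of [DFGLZ]. In particular, every simple $n$-polytope has a simplex or cube face of dimension at least $\sqrt{n/730}$, and the order $\sqrt n$ is best possible. The previous guarantee was of order $\log n$.

Theorem 1 follows from a stronger counting statement. Vertices count as $0$-cubes.

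**Theorem 2.** *Let $P$ be a simple $n$-polytope with $N$ vertices, $n\ge1$, and let $0<z\le 1/(68\,s(P))$. Then*
$$\sum_{G\text{ a cube face of }P}z^{\dim G}\ \ge\ N e^{nz/4}.$$

The left side is always at most $N(1+z/2)^n\le Ne^{nz/2}$, so the exponent is within a factor of two of the truth.

For two important classes we obtain much better constants.

**Theorem 3.** *Let $P$ be a simple $n$-polytope, $n\ge1$.*

(a) *If $P$ has no triangular face, then $c(P)\ge n/12$. Thus $4k-3\le f_s(2,k)\le12k-11$.*

(b) *If $P$ is even, then $c(P)>n/7$.*

**Corollary 4.** *The fundamental group of an aspherical $n$-dimensional small cover contains a free abelian group of rank $\lceil n/12\rceil$.*

Let $\gamma(n)$ be the minimum of $c(P)$ over all even $n$-polytopes. Theorem 3(b) and products of hexagons, with one segment if $n$ is odd, give
$$n/7<\gamma(n)\le\lceil n/2\rceil .$$

**Theorem 5.** *In (a) and (b), let $1\le j<n$.*

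(a) *If $j\le\gamma(n)$, then for every even $n$-polytope $P$ the minimum distance of $C_j(P)$ and the least number of vertices of a $j$-face both equal $2^j$.*

(b) *If $j>\gamma(n)$, there is an even $n$-polytope $P$ such that $C_j(P)$ has minimum distance $2^j$ while every $j$-face has more than $2^j$ vertices.*

(c) *The lengths of the extremal doubly-even self-dual codes of the form $C_{(n+1)/2}(P)$, with $P$ an even $n$-polytope, are exactly $8$, $16$ and $32$.*

Previously, the lengths $24$, $48$ and $72$ had been excluded [CLY, §9].

Two questions remain open. We do not prove Kalai's conjecture for non-simple polytopes. We also do not decide the distance formula in the self-dual case $j=(n+1)/2$, which by Theorem 5 is equivalent to $\gamma(n)=(n+1)/2$. Our constants are not optimized, and for small $k$ the bounds of [DFGLZ] remain numerically better.

### Method

The earlier proofs make the *average* $k$-face so close to a cube that some $k$-face must be one. This is too much to ask when $k$ is of order $n/\ell$. We instead put a one-parameter family of weights on the faces of all dimensions. At one end of the family, a Nikulin-type estimate shows that the total weight is large. At the other end, only cubes have positive weight. We bound the weight lost in between by charging each defect of a face to one of its facets.

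The geometric input is a sweep by a pencil of hyperplanes (Lemma 8). For simple polytopes it refines the observation of Blind and Blind [BB] that triangle-free polytopes have disjoint facets.

## 2. Disjoint facets and a sweep

Fix a simple $n$-polytope $P$ with $n\ge1$ and $N$ vertices, and put $s=s(P)$. Faces are nonempty, and $P$ is a face of itself. For a face $G$, write $d(G)$ for its dimension, $m(G)$ for its number of facets, and $|G|$ for its number of vertices. A vertex has $m=0$.

We use the following standard facts.

* Faces of $P$ are simple.
* Any $a$ edges at a vertex span a unique $a$-face, which lies in the cone generated by these edges.
* A face $H$ is a facet of exactly $n-d(H)$ faces of $P$.
* If $H$ is a facet of $G$, then $F\mapsto F\cap H$ is a bijection from the other facets of $G$ that meet $H$ to the facets of $H$.

For a facet $H$ of $G$, let $\nu_G(H)$ be the number of facets of $G$ disjoint from $H$. The last fact gives
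$$m(G)=m(H)+1+\nu_G(H).\tag{1}$$

A *prism pair* of $G$ is a pair of disjoint facets that together contain all vertices of $G$. A facet is *prismatic* if it belongs to a prism pair. Let $b(G)$ be the number of facets of $G$ that are not prismatic.

**Lemma 6.** *Let $G$ be a face of $P$.*

(a) *A facet outside a prism pair meets both members of the pair. In particular, a prismatic facet has $\nu_G=1$ and belongs to only one prism pair.*

(b) *$b(G)=0$ if and only if $G$ is a cube.*

(c) *Every facet $H$ of $G$ satisfies $b(H)\le b(G)$. If $H$ is not prismatic, then $b(H)\le b(G)-1-\nu_G(H)$.*

*Proof.* (a) Let $\{F,F'\}$ be a prism pair. A facet disjoint from $F$ has all its vertices in $F'$, so it equals $F'$.

(b) A cube has $b=0$. Conversely, suppose $b(G)=0$. Each vertex lies on exactly one member of each prism pair. Hence there are $d(G)$ pairs, and each vertex is determined by a sign vector in $\{+,-\}^{d(G)}$. Following the edge that leaves a given facet changes only the corresponding sign. So every sign vector occurs, and the vertex–facet incidences are those of a cube.

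(c) By (a), each prism pair of $G$ not containing $H$ cuts out a prism pair of $H$, and distinct pairs cut out distinct pairs. If $H$ is not prismatic, no pair is lost, and the claim follows from (1). If $H$ is prismatic, at most one pair is lost and $m(H)=m(G)-2$. ∎

We say that an edge at a vertex $w$ *ends in* $F$ if its other endpoint lies in $F$. The next lemma is elementary. Related local bounds are used in [DFGLZ, §2].

**Lemma 7.** *If $F$ is a facet of $P$ and $w\notin F$ is a vertex, then at most $s$ edges at $w$ end in $F$.*

*Proof.* Let the endpoints in $F$ be $v_1,\dots,v_a$. Let $u$ be an affine function that is nonnegative on $P$ and vanishes on $P$ exactly along $F$. Every point of the face spanned by the $a$ edges has the form $w+\sum t_i(v_i-w)$ with $t_i\ge0$. At this point $u=(1-\sum t_i)\,u(w)$, so $\sum t_i\le1$. The face is therefore the $a$-simplex $\operatorname{conv}(w,v_1,\dots,v_a)$. ∎

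Fix such a function $u$ for each facet of $P$, and fix a total order on the vertices of $P$. A facet $F$ of a face $G$ is cut out by a unique facet $\widehat F$ of $P$. When $G$ is understood, we write $u_F$ for the function of $\widehat F$.

A *marking* of $G$ is one of the following:

* a facet $F$ of $G$, with *height function* $u_F$;
* an ordered pair $(F,F')$ of disjoint facets of $G$, with *height function* $u_F/(u_F+u_{F'})$.

The *low vertex* of a marking is the vertex of $G$ outside $F$ of least height, with ties broken by the fixed order. The number of markings of $G$ is $m(G)+D(G)$, where
$$D(G)=\sum_{F\text{ facet of }G}\nu_G(F).$$

A facet $F$ with $\nu_G(F)\le1$ has an *associated marking*. It is $F$ itself if $\nu_G(F)=0$, and it is $(F,F')$ if $F'$ is the only facet disjoint from $F$.

**Lemma 8.** *Let $F$ be a non-prismatic facet of $G$ with $\nu_G(F)\le1$, and let $w$ be the low vertex of the associated marking. Then at least two edges of $G$ at $w$ end in $F$.*

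*Proof.* Write the height function as $u_F/g$, where $g=1$ or $g=u_F+u_{F'}$. In both cases $g>0$ on $G$. Let $\lambda>0$ be the height of $w$. The affine function $u_F-\lambda g$ is zero at $w$, nonnegative at every vertex of $G$ outside $F$, and negative on $F$.

Let $U$ be the face spanned by the edges of $G$ at $w$ that do not end in $F$. The function $u_F-\lambda g$ is nonnegative on the cone generated by these edges, so $U\cap F=\varnothing$. In particular $U\ne G$, so at least one edge ends in $F$.

Suppose exactly one does. Then $U$ is a facet of $G$ disjoint from $F$. This forces $\nu_G(F)=1$ and $U=F'$, so $w\in F'$ and $\lambda=1$. Heights on $G$ are at most $1$, with equality exactly on $F'$. By the minimality of $\lambda$, every vertex outside $F$ lies in $F'$. So $F$ is prismatic, a contradiction. ∎

## 3. Averaging over faces

For $z>0$, put $f(z)=\sum_Gz^{d(G)}$, summed over all faces of $P$. A bar denotes the average in which $G$ has probability $z^{d(G)}/f(z)$. The next lemma is a generating-function form of the estimates of Nikulin [N], proved by the usual index argument (see Khovanskii [Kh]).

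**Lemma 9.** *For every $z>0$,*
$$f(z)\ge N(1+z)^{n/2},\qquad \bar d\ge\frac{nz}{2(1+z)},\qquad \bar m=z(n-\bar d).$$

*Proof.* Choose a linear function with distinct values at the vertices, and let $i_v$ be the number of edges descending from $v$. The faces with top vertex $v$ correspond to the subsets of these edges, so
$$f(z)=\sum_v(1+z)^{i_v}.\tag{2}$$
Reversing the linear function replaces $i_v$ by $n-i_v$. With $x=1+z$, this gives
$$f(z)=\tfrac12\sum_v\left(x^{i_v}+x^{n-i_v}\right).$$
The first claim follows from the inequality of arithmetic and geometric means.

Since $x>1$, we have $ix^i+(n-i)x^{n-i}\ge\frac n2(x^i+x^{n-i})$ for all $i$. Hence $xf'(z)\ge\frac n2f(z)$. As $\bar d=zf'(z)/f(z)$, this is the second claim.

Finally, counting pairs of a face and one of its facets gives
$$\sum_Gm(G)z^{d(G)}=\sum_H(n-d(H))\,z^{d(H)+1},$$
which is the third claim. ∎

## 4. Proof of Theorems 1 and 2

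Fix $0<z\le1/(68s)$. For $0\le\rho\le1$, define
$$\omega(G)=z^{d(G)}\,8^{\,2d(G)-m(G)}\,\rho^{\,b(G)},\qquad Z(\rho)=\sum_G\omega(G),$$
with $0^0=1$. A cube has $m=2d$, so by Lemma 6(b) the sum in Theorem 2 is $Z(0)$. Note that $Z(0)\ge N>0$.

### Step 1: $Z(1)$ is large

By Lemma 9,
$$\bar m-2\bar d=nz-(2+z)\bar d\le\frac{nz^2}{2(1+z)}\le\frac{nz^2}2 .$$
Jensen's inequality gives $Z(1)\ge f(z)\,8^{-nz^2/2}$. Therefore
$$\log\frac{Z(1)}N\ \ge\ \frac n2\Big(z-\frac{z^2}2-z^2\log8\Big)\ \ge\ nz\Big(\frac12-2z\Big).\tag{3}$$

### Step 2: comparing a face with its facets

Fix $0<\rho\le1$. Let $\mathbb E$ denote the average in which $G$ has probability $\omega(G)/Z(\rho)$. Then
$$\rho\,Z'(\rho)/Z(\rho)=\mathbb E\,b,\tag{4}$$
so we need an upper bound on $\mathbb E\,b$.

Let $H$ be a facet of $G$, and put $\nu=\nu_G(H)$. By (1) and Lemma 6(c),
$$\omega(G)\le z\,8^{1-\nu}\,\omega(H),\tag{5}$$
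and
$$\omega(G)\le z\,8^{1-\nu}\rho^{1+\nu}\,\omega(H)\quad\text{if $H$ is not prismatic.}\tag{6}$$

We have $\nu\,8^{1-\nu}\le1$ for every integer $\nu\ge0$, so (5) gives $\nu_G(H)\,\omega(G)\le z\,\omega(H)$. Sum this over all pairs $(G,H)$. Each $H$ is a facet of at most $n$ faces, so
$$\mathbb E\,D\le nz.\tag{7}$$

Now consider the graph on the facets of $G$ in which two facets are joined when they are disjoint. The degree of $F$ is $\nu_G(F)$. Each prism pair is a component, by Lemma 6(a).

Let $\beta(G)$ be the number of facets in components with at least three members. Call a facet *defective* if it is not prismatic and its component has at most two members. Let $\delta(G)$ be the number of defective facets. Then
$$b=\beta+\delta .$$

### Step 3: large components

A facet counted by $\beta(G)$ has degree at least two or is joined to a facet of degree at least two. Thus
$$\beta(G)\le\sum_{H:\ \nu_G(H)\ge2}\big(1+\nu_G(H)\big).$$
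The facets $H$ in this sum are not prismatic. For $\nu\ge2$ we have $(1+\nu)\,8^{1-\nu}\rho^{1+\nu}\le\frac38\rho^3$. Summing (6) as in the proof of (7), we get
$$\mathbb E\,\beta\le\tfrac38\,\rho^3\,nz.\tag{8}$$

### Step 4: defective facets

In Steps 2 and 3, a face $G$ was recovered from its facet $H$ in up to $n$ ways. For defective facets we use markings to reduce this number to $s-1$.

Consider the triples $(G,F,e)$ in which $F$ is a defective facet of $G$, and $e$ is an edge of $G$ that starts at the low vertex $w$ of the associated marking and ends in $F$. By Lemma 8, each $G$ occurs in at least $2\delta(G)$ triples.

Given a triple, let $H$ be the facet of $G$ spanned by the edges of $G$ at $w$ other than $e$. It has three properties.

*(i) The marking restricts to a marking of $H$ with low vertex $w$.*

We have $H\ne F$ because $w\in H$. By Lemma 8, $H$ contains an edge from $w$ to $F$. So $H$ meets $F$, and $H\cap F$ is a facet of $H$.

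If the marking is $(F,F')$, then $H\ne F'$ because $H$ meets $F$. Since $F$ is defective, it is the only facet disjoint from $F'$. So $H\cap F'$ is also a facet of $H$, and it is disjoint from $H\cap F$.

In either case the restricted marking involves the same facets of $P$, so it has the same height function. Since $w\in H\subset G$ and the tie-breaking order is fixed, its low vertex is $w$.

*(ii) $H$ is not prismatic in $G$, and hence $\omega(G)\le8z\rho\,\omega(H)$.*

Let $v$ be the other endpoint of $e$. Exactly one facet of $G$ contains $v$ but not $w$, and that facet is $F$. If $\{H,H'\}$ were a prism pair, then $H'$ would contain $v$ but not $w$, so $H'=F$. This is impossible, since $F$ meets $H$. The inequality now follows from (6).

*(iii) Each marked face arises from at most $s-1$ triples.*

The marked face $H$ determines the facet $\widehat F$ of $P$, and by (i) it determines $w$. By Lemma 7, at most $s$ edges of $P$ at $w$ end in $\widehat F$. At least one of them lies in $H$, while $e$ does not. This leaves at most $s-1$ choices for $e$. Then $G$ is the face spanned by $H$ and $e$, and $F=G\cap\widehat F$.

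Summing $\omega(G)$ over all triples, we obtain
$$2\sum_G\delta(G)\,\omega(G)\ \le\ 8(s-1)z\rho\sum_H\big(m(H)+D(H)\big)\,\omega(H).$$

Put $\eta=4(s-1)z$, so that $0\le\eta\le\frac1{17}-4z$. Every facet with $\nu=0$ is defective, so $m\le D+\delta$. With (7), this gives
$$\mathbb E\,\delta\le\eta\rho\,(2nz+\mathbb E\,\delta).$$
Hence
$$\mathbb E\,\delta\ \le\ \frac{2\eta}{1-\eta}\,\rho\,nz\ \le\ \frac{17}{8}\,\eta\,\rho\,nz\ \le\ \Big(\frac18-2z\Big)\rho\,nz.\tag{9}$$

### Step 5: integration

By (4), (8) and (9),
$$\log\frac{Z(1)}{Z(0)}\ \le\ nz\int_0^1\Big(\frac38\rho^2+\frac18-2z\Big)\,d\rho\ =\ nz\Big(\frac14-2z\Big).$$
Subtracting this from (3) gives $\log(Z(0)/N)\ge nz/4$. This proves Theorem 2. ∎

### Deduction of Theorem 1

The case $n=0$ is trivial. For $n\ge1$, let $c=c(P)$ and $z=1/(68s)$. Each vertex lies in $\binom nj$ faces of dimension $j$, and a $j$-cube has $2^j$ vertices. So there are at most $N\binom nj2^{-j}$ cube faces of dimension $j$. By Theorem 2,
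$$e^{nz/4}\ \le\ \sum_{j\le c}\binom nj\Big(\frac z2\Big)^j\ \le\ 5^c\Big(1+\frac z{10}\Big)^n\ \le\ 5^c\,e^{nz/10}.$$
Thus $\frac3{20}nz\le c\log5$, that is,
$$n\le\tfrac{1360}{3}(\log5)\,sc<730\,sc .$$
If $P$ has no $\ell$-simplex and no $k$-cube as a face, then $s\le\ell-1$ and $c\le k-1$. This gives the upper bound on $f_s(\ell,k)$. ∎

## 5. Triangle-free polytopes, even polytopes and small covers

**Proof of Theorem 3(a).** Here $s=1$. By Lemmas 7 and 8, every non-prismatic facet of every face has $\nu\ge2$. So by Lemma 6(b) and (1), a face $G$ that is not a cube has a facet $H$ with
$$3d(H)-m(H)\ge3d(G)-m(G).$$
Repeat this step until a cube is reached. For a cube, $3d-m=d$. Hence $c(P)\ge3d(G)-m(G)$ for every face $G$.

Average this inequality using Lemma 9 with $z=\frac12$. Then $\bar d\ge n/6$, and
$$c(P)\ \ge\ 3\bar d-\tfrac12(n-\bar d)\ \ge\ \tfrac72\cdot\tfrac n6-\tfrac n2\ =\ \tfrac n{12}.$$
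This gives $f_s(2,k)\le12(k-1)+1$. The lower bound $4k-3$ is from [DFGLZ]. ∎

**Proof of Theorem 3(b).** The coloring of $P$ restricts to a coloring of each face $G$ with $d(G)$ colors, so $G$ is even. The facets of any one color partition the vertices of $G$ into at least two parts.

If every color has exactly two facets, then $b(G)=0$ and $G$ is a cube. Otherwise some facet has at most $|G|/3$ vertices. Induction on the dimension gives
$$|G|\ \ge\ 3^{d(G)}\,(2/3)^{c(G)}.\tag{10}$$

Counting vertex–face incidences, and then applying (10) and Lemma 9,
$$N(4/3)^n=\sum_G|G|\,3^{-d(G)}\ \ge\ (2/3)^{c(P)}f(1)\ \ge\ (2/3)^{c(P)}\,N\,2^{n/2}.$$
So $(9/4)^{c(P)}\ge(9/8)^n$. Since $(9/8)^7>9/4$, we get $c(P)>n/7$. ∎

**Proof of Corollary 4.** Let $M$ be an aspherical small cover over $P$. Let $W$ be the right-angled Coxeter group with one generator for each facet of $P$, in which two generators commute when their facets meet. We use two known results.

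* $\pi_1(M)$ is a subgroup of finite index in $W$ [DJ, §4].
* Since $M$ is aspherical, $P$ is *flag*: pairwise intersecting facets have a common point [DJS, Theorem 2.2.5].

A flag polytope has no triangular face. Indeed, the facets containing a triangle and the three facets cutting out its sides would meet pairwise and have no common point. By Theorem 3(a), $P$ has a cube face $G$ of dimension $k=\lceil n/12\rceil$.

Consider the $2k$ facets of $P$ that cut out the facets of $G$. By flagness, two of them that cut out opposite facets of $G$ are disjoint in $P$. All other pairs meet. The corresponding generators therefore generate a direct product of $k$ infinite dihedral groups. So $W$ contains $\mathbb Z^k$, and so does every subgroup of finite index. ∎

## 6. Face codes: proof of Theorem 5

We identify binary vectors with sets of vertices. For an even $n$-polytope $P$ and $1\le j\le n$, Chen, Lü and Yu proved the duality
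$$C_j(P)^\perp=C_{n+1-j}(P)\tag{11}$$
[CLY, (2.5) and Theorem 4.3]. The next bound is the usual Reed–Muller argument, as used for Coxeter codes in [CB].

**Lemma 10.** *If $P$ is even, every nonzero word of $C_j(P)$ has weight at least $2^j$.*

*Proof.* An even polytope of positive dimension has an even number of vertices, since the edges that lie in no facet of a given color form a perfect matching. A $j$-face and a face of codimension less than $j$ are disjoint or meet in a face of positive dimension. So every word of $C_j(P)$ meets every face of codimension less than $j$ in an even number of vertices.

We show by induction on $j$ that, in any even polytope, a nonempty vertex set $S$ with this property has $|S|\ge2^j$. This is clear for $j=0$. For $j\ge1$, $|S|$ is even, so $S$ contains two distinct vertices. For some color, they lie on different facets $F$ and $F'$ of that color. These facets are disjoint. Apply the induction hypothesis to $S\cap F$ in $F$ and to $S\cap F'$ in $F'$. ∎

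**Part (a).** If $j\le\gamma(n)$, then $P$ has a $j$-cube as a face. This face has $2^j$ vertices, and Lemma 10 gives both equalities.

**Part (b).** Let $Q$ be an even $n$-polytope with no $j$-cube face. Then $2\le j<n$. By (10), every $j$-face of $Q$ has more than $2^j$ vertices.

In the cube $[0,1]^n$, let
$$S=\{x\in\{0,1\}^n:\ x_1=x_2,\ \ x_i=0\text{ for }i>j+1\}.$$
Inside the face where $x_i=0$ for $i>j+1$, the set $S$ is the sum of the two $j$-faces $x_1=0$ and $x_2=1$. So by (11), $S$ meets every $(n+1-j)$-face of the cube evenly. It has $2^j$ elements and is not the vertex set of a face. Hence every $j$-face of the cube has a vertex outside $S$.

We use the connected sum of simple polytopes at vertices [BP, Construction 1.13]. It deletes one vertex from each summand. It merges the positive-dimensional faces through these two vertices in pairs, according to any chosen bijection between the facets through them. A merged face has $|G|+|G'|-2$ vertices, and all other faces are unchanged. The result is a simple polytope. It is even if both summands are even and the bijection preserves colors.

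Form $P$ by attaching a copy of $Q$ in this way at every vertex of the cube outside $S$. Then $P$ is even and $S$ is a set of vertices of $P$. A positive-dimensional face of $P$ is of one of two kinds:

* an unchanged face of a copy of $Q$, which misses $S$;
* a face obtained from a face $G$ of the cube by attaching a face of $Q$ of the same dimension at each vertex of $G$ outside $S$. Such a face meets $S$ in $G\cap S$.

So $S$ meets every $(n+1-j)$-face of $P$ evenly, and $S\in C_j(P)$ by (11). By Lemma 10, the minimum distance is $2^j$.

A $j$-face of the first kind has more than $2^j$ vertices. So does a $j$-face of the second kind, since it has received at least one attachment.

**Part (c).** A doubly-even self-dual code has length $N$ divisible by $8$. It is *extremal* if its minimum distance is $\mu=4\lfloor N/24\rfloor+4$ (see [RS]). In that case $N<6\mu$.

Suppose that $n=2k+1$ and that $C_{k+1}(P)$ is such a code. Every even polytope of positive dimension has a facet with at most half of its vertices. So $P$ has a $(k+1)$-face with at most $N/2^k$ vertices. Hence $2^k\mu\le N<6\mu$, and $n\in\{1,3,5\}$.

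If $n=1$, then $N=2$, which is impossible.

If $n=3$, then $P$ has a $2$-face with at most five vertices. So $\mu=4$ and $N\in\{8,16\}$.

If $n=5$, let $h_i$ be the number of vertices with $i_v=i$ in (2). Then $h_i=h_{5-i}$ and $h_0=1$, so $N=2(1+h_1+h_2)$. By (2), $P$ has $h_1+5$ facets. There are at least two facets of each color, so $h_1\ge5$. Again by (2), the number of $3$-faces is
$$h_2+4h_1+10=\frac N2+3h_1+9\ \ge\ \frac N2+24 .$$
Each $3$-face has at least $\mu$ vertices, and each vertex lies in ten $3$-faces. Therefore
$$\mu N/2+24\mu\le10N .$$
Since $24\mu>4N$, this forces $\mu<12$. So $\mu\le8$ and $N<48$. By (10), an even $5$-polytope that is not a cube has at least $48$ vertices. Thus $P$ is the $5$-cube and $N=32$.

Conversely, the $3$-cube and the octagonal prism give extremal codes of lengths $8$ and $16$ [CLY, §9]. The $5$-cube gives the Reed–Muller code $RM(2,5)$, an extremal doubly-even $[32,16,8]$ code. ∎
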